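# Linear integral equations and universal solution spaces of two-dimensional Toda systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct linearisation of the two-dimensional Toda systems is extended to $D_\infty$ and to every affine Kac–Moody algebra, including the exceptional ones, and it is shown to be complete. In each affine type, every smooth solution on the whole plane, with no decay or growth condition, comes from one linear integral equation that is uniquely solvable at every point. For $A_\infty$, $B_\infty$, $C_\infty$, and for real solutions of type $D_\infty$, completeness is proved on every closed rectangle, with the scalar Cauchy kernel and an explicit measure. Formulae of Cauchy matrix type are given for all the new types.

## 1. Introduction

Most methods for integrable equations turn linear data into solutions of a nonlinear problem. For any such method one would like to know which equations it reaches, and which of their solutions.

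A natural testing ground is Mikhailov's two-dimensional Toda lattice (2DTL) [14],
$$\partial_x\partial_y\varphi_n=e^{\varphi_n-\varphi_{n-1}}-e^{\varphi_{n+1}-\varphi_n},\qquad n\in\mathbb Z. \tag{1.1}$$
It is the case $A_\infty$ of the system
$$\partial_x\partial_y\theta_i=-\sum_j a_{ji}e^{-\theta_j}, \tag{1.2}$$
which is integrable when $(a_{ij})$ is an affine Cartan matrix or one of the matrices $A_\infty$, $B_\infty$, $C_\infty$, $D_\infty$ [9, 16].

The direct linearisation (DL) of Fokas and Ablowitz [7] constructs solutions from a linear integral equation containing a free measure. Fu and Nijhoff [8] developed it for the KP family, and Takasaki [20] recently related their scheme to the Sato Grassmannian. Yin and Fu [21] obtained DL schemes for the 2DTLs of types $A_\infty$, $B_\infty$, $C_\infty$, $A_r^{(1)}$, $A_{2r}^{(2)}$, $C_r^{(1)}$ and $D_{r+1}^{(2)}$. They left open the type $D_\infty$, its reductions and the exceptional types. They also suggested, without proof, that the DL may lead to a universal solution space.

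This paper addresses both questions.

1. The scalar equation of [21] yields $D_\infty$, $D_r^{(1)}$, $B_r^{(1)}$ and $A_{2r-1}^{(2)}$ under new constraints on the measure (Theorems 3.1 and 3.2).
2. On a closed rectangle it yields every smooth solution of types $A_\infty$, $B_\infty$ and $C_\infty$, and every real smooth solution of type $D_\infty$ (Theorem 4.1).
3. A matrix version covers all affine types and yields every smooth solution on $\mathbb R^2$. The data giving the same solution are determined exactly (Theorems 5.1 and 5.3).

Several ingredients are known. Factorisations of Toda tau functions into tau functions of orthogonal type occur in the free-fermion approach [9, 13]. The transition kernels of Section 4 are analogues of Nizhnik's scattering data for the hyperbolic Dirac system [18]. The passage from data to solutions in Section 5.1 is $\bar\partial$-dressing [22] with Mikhailov's reduction group [15]. The converse uses the formal diagonalisation of Drinfeld and Sokolov [6] and a choice of integration limits familiar from Beals and Coifman [4]. Affine Toda solitons are known from Hirota's method, vertex operators and rational dressing [1, 17, 19].

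General local solutions can also be described by loop group factorisation [5, 12], but the data there are solutions of ordinary differential equations with variable coefficients, not measures multiplied by plane waves. Riemann–Hilbert representations exist for particular boundary problems, for example [11], and the expectation that the sine-Gordon phase space is a single dressing orbit is recorded in [2]. We know of no earlier completeness theorem for arbitrary smooth solutions on the plane in all affine types.

Section 2 fixes the setting. Section 3 treats $D_\infty$ and its reductions, and Section 4 proves completeness for the infinite types. Section 5 deals with arbitrary affine algebras, and Section 6 with Cauchy matrix solutions. Each theorem follows the derivation that proves it.

## 2. Preliminaries

Throughout, $z=(x,y)\in\mathbb R^2$, functions are complex-valued, and rectangles have sides parallel to the axes. We put $\xi(k)=kx+k^{-1}y$ and $\langle k\rangle=|k|+|k|^{-1}$. The symbols $D_x,D_y$ denote Hirota derivatives.

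### 2.1. The scalar integral equation

Let $\Sigma\subset\mathbb C^*$ be a Borel set on which $\operatorname{Re}k^{\pm1}$ are bounded and $|k+k'|^{-1}\le C\langle k\rangle^d\langle k'\rangle^d$ for some $C,d$. A complex measure on $\Sigma$ or $\Sigma^2$ is *admissible* if all powers of $\langle k\rangle$, respectively $\langle k\rangle\langle k'\rangle$, are integrable. For an admissible $\zeta$ on $\Sigma^2$ consider the equation for $f=(f_1,f_2)$,
$$f(k)+\iint d\zeta(l,l')\,\frac{e^{\xi(k)+\xi(l')}}{k+l'}\,f(l)=\mathsf e(k),\qquad \mathsf e(k)=(1,k^{-1})e^{\xi(k)}, \tag{2.1}$$
and the Fredholm series
$$\tau_n=\sum_{m\ge0}\frac1{m!}\int\det\Big(\frac1{k_i+k_j'}\Big)_{i,j=1}^m\prod_{i=1}^m\Big(-\frac{k_i}{k_i'}\Big)^ne^{\xi(k_i)+\xi(k_i')}d\zeta(k_i,k_i'). \tag{2.2}$$

After multiplication by powers of $\langle k\rangle$ and $\langle k'\rangle$, the kernel is bounded and the measure is finite. Hadamard's inequality therefore gives locally uniform convergence of (2.2) and of its derivatives. By Fredholm's theory, (2.1) has a unique polynomially bounded solution wherever $\tau_0\neq0$, and $\tau_0f$ is a series of the same kind.

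We use the following relations from [21, Section 3]:
$$\tfrac12D_xD_y\,\tau_n\cdot\tau_n=\tau_n^2-\tau_{n+1}\tau_{n-1}, \tag{2.3}$$
$$\partial_yf_1=q_1f_2,\qquad \partial_xf_2=q_2f_1, \tag{2.4}$$
with $q_1=\tau_1/\tau_0$ and $q_2=\tau_{-1}/\tau_0$. Thus $\varphi_n=\ln(\tau_{n+1}/\tau_n)$ solves (1.1).

For finitely supported measures these are identities between finite determinants. They extend to admissible measures by *polarisation*. After denominators are cleared, the part of degree $m$ in $\zeta$ is $\int F\,d\zeta^{\otimes m}$, with $F$ symmetric and independent of $\zeta$. Taking $\zeta=\sum_{i=1}^mt_i\delta_{p_i}$ and extracting the coefficient of $t_1\cdots t_m$ gives $F=0$. The same argument applies to identities involving several measures, and to antisymmetric measures, which are antisymmetrisations of arbitrary ones.

Write ${}^t\zeta$ for the image of $\zeta$ under $k\leftrightarrow k'$. From (2.2),
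$$\tau_n[{}^t\zeta]=\tau_{-n}[\zeta],\qquad \tau_n[(-k/k')^j\zeta]=\tau_{n+j}[\zeta]. \tag{2.5}$$
As in [21], symmetric measures give $\tau_n=\tau_{-n}$, which is type $C_\infty$. Measures $k\zeta'$ with $\zeta'$ antisymmetric give $\tau_n=\tau_{-1-n}$, which is type $B_\infty$. A translation of $z$ multiplies $\zeta$ by a product of plane waves and preserves all the classes of measures used below.

### 2.2. Coxeter gradings

We recall some standard facts [6; 10, Chapters 8 and 14]. To an affine Cartan matrix $(a_{ij})_{i,j=0}^r$ belong a simple Lie algebra $\mathfrak g$ and a Coxeter automorphism $\sigma$. Let $\omega$ be a primitive root of unity of the same order as $\sigma$, and let $\mathfrak g_j$ be the $\omega^j$-eigenspace of $\sigma$.

The subalgebra $\mathfrak t=\mathfrak g_0$ is abelian and is spanned by elements $H_i$ with $\sum c_iH_i=0$, where $c_i>0$ are the dual Kac labels. There are bases $E_i$ of $\mathfrak g_1$ and $F_i$ of $\mathfrak g_{-1}$ such that
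$$[E_i,F_j]=\delta_{ij}H_i,\quad [h,E_j]=\alpha_j(h)E_j,\quad [h,F_j]=-\alpha_j(h)F_j\qquad(h\in\mathfrak t).$$
The $\alpha_j$ span $\mathfrak t^*$, and $\alpha_j(H_i)=a_{ij}$. The elements
$$\Lambda_+=\sum E_i,\qquad\Lambda_-=\sum c_iF_i$$
commute and are semisimple.

Fix a faithful representation $V$ on which $\sigma$ is conjugation by a matrix $S$; the adjoint representation always qualifies. Let $G\subset GL(V)$ be the connected group with Lie algebra $\mathfrak g$. A matrix function is *equivariant* if $X(\omega k)=SX(k)S^{-1}$.

## 3. 2DTLs associated with $D_\infty$, $D_r^{(1)}$, $B_r^{(1)}$ and $A_{2r-1}^{(2)}$

### 3.1. $D_\infty$-type

Label the nodes $+,-,1,2,\dots$, with both $+$ and $-$ joined to $1$. The bilinear system is
$$D_xD_y\,\tau_\pm\cdot\tau_\pm=\tau_\pm^2-\tau_1,\qquad \tfrac12D_xD_y\,\tau_n\cdot\tau_n=\tau_n^2-\tau_{n+1}\tau_{n-1}\quad(n\ge1), \tag{3.1}$$
where $\tau_0=\tau_+\tau_-$. It gives (1.2) through
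$$e^{-\theta_\pm}=\frac{\tau_1}{2\tau_\pm^2},\qquad e^{-\theta_n}=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}.$$
Conversely, given a solution of (1.2) on a rectangle, choose $\tau_+$ with $\partial_x\partial_y\ln\tau_+=\frac12-e^{-\theta_+}$ and define the other tau functions by these formulae. They solve (3.1), and they can be taken positive if the $\theta_i$ are real.

Take admissible measures $\zeta'=-{}^t\zeta'$ on $\Sigma^2$ and $\lambda$ on $\Sigma$, and put
$$\zeta=k\eta,\qquad \eta=\zeta'-2\,\lambda\otimes\lambda. \tag{3.2}$$
Let $\tau_n^B$ and $f^B$ belong to the measure $k\zeta'$. On a simply connected open set where $\tau_0^B\ne0$, define
$$P=(\tau^B_0)^{1/2},\qquad \mu=\int kf_2^B(k)\,d\lambda(k),\qquad \tau_\pm=P(1\pm\mu). \tag{3.3}$$
We claim that the tau functions of $\zeta$ satisfy
$$\tau_0=P^2(1-\mu^2),\qquad \tau_{-1}=P^2(1+\mu^2). \tag{3.4}$$

By polarisation it suffices to take $\zeta'=\sum A_{ij}\delta_{k_i}\otimes\delta_{k_j}$ and $\lambda=\sum\lambda_i\delta_{k_i}$. Introduce the columns $\boldsymbol\lambda=(\lambda_i)$ and $\boldsymbol e=(e^{\xi(k_i)})$, and the antisymmetric matrices
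$$W_{ji}=\frac{k_i-k_j}{2(k_i+k_j)}\,e^{\xi(k_i)+\xi(k_j)},\qquad \mathbb S=\begin{pmatrix}A&I\\-I&W\end{pmatrix}.$$
With $\boldsymbol u=\binom{\boldsymbol\lambda}{0}$ and $\boldsymbol v=\binom{0}{\boldsymbol e}$, formula (2.2) gives $\tau_0$ (upper sign) and $\tau_{-1}$ (lower sign) as
$$\det\!\big(I+(A-2\boldsymbol\lambda\,{}^t\boldsymbol\lambda)(W\pm\tfrac12\boldsymbol e\,{}^t\boldsymbol e)\big)=\det\!\big(\mathbb S-2\boldsymbol u\,{}^t\boldsymbol u\pm\tfrac12\boldsymbol v\,{}^t\boldsymbol v\big).$$
Since $\mathbb S^{-1}$ is antisymmetric, the right side equals
$$\det\mathbb S\,\big(1\mp({}^t\boldsymbol u\,\mathbb S^{-1}\boldsymbol v)^2\big),\qquad {}^t\boldsymbol u\,\mathbb S^{-1}\boldsymbol v=-{}^t\boldsymbol\lambda(I+WA)^{-1}\boldsymbol e.$$
Setting $\lambda=0$ shows that $\det\mathbb S=P^2$.

For the column $\boldsymbol\phi=(k_if_2^B(k_i))$, equation (2.1) reads $(I+WA-\frac12\boldsymbol e\,{}^t\boldsymbol eA)\boldsymbol\phi=\boldsymbol e$. It is solved by $\boldsymbol\phi=(I+WA)^{-1}\boldsymbol e$, because $A(I+WA)^{-1}$ is antisymmetric. Hence $\mu={}^t\boldsymbol\lambda(I+WA)^{-1}\boldsymbol e$, and (3.4) follows.

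Next, $\tau^B_{-1}=\tau^B_0$, so (2.3) and (2.4) give the Moutard equation
$$\partial_x\partial_y\mu=(1-2\,\partial_x\partial_y\ln P)\,\mu. \tag{3.5}$$
This is the same as $D_xD_y\,P\cdot(P\mu)=P^2\mu$. In other words, it says that
$$\mathcal E=\tau_\pm^2-D_xD_y\,\tau_\pm\cdot\tau_\pm$$
does not depend on the sign. By (3.4), $\tau_0=\tau_+\tau_-$ and $\tau_{-1}=\frac12(\tau_+^2+\tau_-^2)$. Therefore
$$\tau_0^2-\tfrac12D_xD_y\,\tau_0\cdot\tau_0=\tfrac12\mathcal E\,(\tau_+^2+\tau_-^2)=\mathcal E\,\tau_{-1},$$
and (2.3) yields $(\mathcal E-\tau_1)\tau_{-1}=0$. Replace $(\zeta',\lambda)$ by $(t\zeta',t\lambda)$. At fixed $z$ both factors are meromorphic in $t$, and the second is $1$ at $t=0$. Hence $\mathcal E=\tau_1$, and we have proved the following.

**Theorem 3.1.** *For every measure (3.2), the functions $\tau_\pm$ of (3.3) and $\tau_n$, $n\geq1$, of (2.2) solve the $D_\infty$ system (3.1).*

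### 3.2. $D_r^{(1)}$-, $B_r^{(1)}$- and $A_{2r-1}^{(2)}$-types

To close the diagram at its other end, take a further admissible measure $\nu$ on $\Sigma$ and require
$$\big(k^N-(-k')^N\big)\,\eta=4(-k')^N\lambda\otimes\lambda-4\,\nu\otimes\nu. \tag{3.6}$$
For $\lambda=\nu=0$ this is the usual periodicity condition. Put $\tilde\zeta={}^t\big((-k/k')^j\zeta\big)$. By (2.5), $\tau_n[\tilde\zeta]=\tau_{j-n}[\zeta]$. Explicitly, $\tilde\zeta=k\tilde\eta$ with $\tilde\eta=(-1)^j(k'/k)^{j+1}\,{}^t\eta$.

Let $N=2j+2$. Since $\eta+{}^t\eta=-4\lambda\otimes\lambda$, condition (3.6) says $k^N\eta+k'^N\,{}^t\eta=-4\nu\otimes\nu$. This is
$$\tilde\eta+{}^t\tilde\eta=-4\tilde\lambda\otimes\tilde\lambda,\qquad\tilde\lambda=\mathrm i^jk^{-j-1}\nu .$$
So $\tilde\zeta$ also has the form (3.2). Wherever (3.3) is defined for it, Theorem 3.1 provides a second fork:
$$\tau_j=\tilde\tau_+\tilde\tau_-,\qquad D_xD_y\,\tilde\tau_\pm\cdot\tilde\tau_\pm=\tilde\tau_\pm^2-\tau_{j-1}.$$
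If $\nu=0$, then $\tilde\tau_+=\tilde\tau_-$, and the fork becomes a single short node.

Let $N=2j+1$ and $\nu=0$. Then (3.6) says $k^N\eta=k'^N\,{}^t\eta$, which means that $\tilde\zeta$ is symmetric. Hence $\tau_{j+1}=\tau_{j-1}$, and the diagram ends at a long node $j$. Counting nodes gives the result.

**Theorem 3.2.** *Under (3.2) and (3.6), the scheme solves the 2DTL of type*

- *$D_r^{(1)}$, $r\ge4$, if $N=2r-2$;*
- *$B_r^{(1)}$, $r\geq3$, if $N=2r$ and $\nu=0$;*
- *$A_{2r-1}^{(2)}$, $r\ge3$, if $N=2r-1$ and $\nu=0$.*

The constraints have solutions with $\lambda\ne0$. Let $\Sigma$ be a small closed disc away from $0$. Then
$$\eta=-\frac{4k'^M}{k^M+k'^M}\,\lambda\otimes\lambda$$
satisfies them with $M=r-1$, $\nu=k^M\lambda$ for $D_r^{(1)}$, and with $M=2r-1$ for $A_{2r-1}^{(2)}$.

For such $\Sigma$, the series (2.2) involves only the action of a measure on holomorphic functions, so (3.6) is needed only in that sense. For $B_r^{(1)}$ one can therefore take
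$$\eta(h)=\iint\Big(\frac{k^N+k'^N}{k^N-k'^N}\big[h(k,k')-h(k',k)\big]-2h(k,k')\Big)d\lambda(k)\,d\lambda(k').$$
Cauchy's formula represents this functional by a measure on the square of a slightly larger disc.

## 4. Universal solution spaces for $A_\infty$, $B_\infty$, $C_\infty$ and $D_\infty$

### 4.1. Transition kernels

Let $q_1,q_2$ be smooth and equal to $1$ outside a compact subset of $(0,\infty)^2$. Put $\Pi_z=[0,x]\times[0,y]$, and fix a large rectangle $\Pi_*=\Pi_{z_*}$.

On a rectangle, system (2.4) has a unique solution with $f_1$ prescribed on a horizontal side and $f_2$ on a vertical side. It also has a unique solution with both components prescribed on a diagonal. These problems are Volterra equations, so solutions depend continuously on the data and are smooth when the data are. We call $(f_1(\cdot,0),f_2(0,\cdot))$ the *Goursat data* of $f$. The case $q_1=q_2=1$ is the *vacuum*, and $\mathsf e(k)$ is a vacuum solution.

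Define solutions $u^s$ and $v^t$ of (2.4) by
$$u^s_1|_{y=0}=0,\quad u^s_2|_{x=s}=-q_2,\qquad v^t_1|_{y=t}=-q_1,\quad v_2^t|_{x=0}=0,$$
and set
$$A(s,t)=v_1^t(s,0),\qquad B(s,t)=u_2^s(0,t).$$
These kernels are smooth and depend only on the potentials in $[0,s]\times[0,t]$.

Fix $z\in\Pi_*$. For $\alpha\in C[0,x]$ and $\beta\in C[0,y]$, differentiation shows that
$$f^{\alpha,\beta}(x',y')=\big(\alpha(x'),\beta(y')\big)+\int_{x'}^x\alpha(s)u^s(x',y')\,ds+\int_{y'}^y\beta(t)v^t(x',y')\,dt$$
solves (2.4) on $\Pi_z$. It satisfies
$$f^{\alpha,\beta}(z)=(\alpha(x),\beta(y)),\qquad \text{Goursat data of }f^{\alpha,\beta}=(\alpha+A\beta,\ \beta+B\alpha), \tag{4.1}$$
where $A\beta=\int_0^yA(\cdot,t)\beta(t)\,dt$ and $B\alpha=\int_0^xB(s,\cdot)\alpha(s)\,ds$.

Every solution on $\Pi_z$ has this form. Indeed, it is the sum of a solution with $f_2=0$ on the right side and one with $f_1=0$ on the top side. By uniqueness these are some $f^{\alpha,0}$ and $f^{0,\beta}$.

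If $g$ solves (2.4) with $q_1,q_2$ interchanged, the form $f_1g_1dx+f_2g_2dy$ is closed. Integrate it along the bottom and right sides for $f^{\alpha,0}$, and along the left and top sides for $f^{0,\beta}$. For $f=f^{\alpha,\beta}$ this gives
$$\int_0^z(f_1g_1dx+f_2g_2dy)=\int_0^x\alpha(s)g_1(s,0)\,ds+\int_0^y\beta(t)g_2(0,t)\,dt. \tag{4.2}$$

The two reductions become linear conditions on the kernels:
$$q_1=q_2\ \Longrightarrow\ A=B,\qquad\qquad q_2=1\ \Longrightarrow\ A=-\partial_s\partial_tB. \tag{4.3}$$
For the first, apply (4.2) to $f^{\alpha,0}$ and $f^{0,\beta}$ in both orders, which gives $\int\alpha\,A\beta=\int\beta\,B\alpha$.

For the second, the solutions are $(\partial_x\phi,\phi)$ with $\partial_x\partial_y\phi=q_1\phi$. Let $\mathcal R(x,y;s,t)$ be the Riemann function of this equation, the solution equal to $1$ on $x=s$ and on $y=t$. It is symmetric in its two points because the equation is self-adjoint. Comparing boundary values gives
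$$u_2^s=-\mathcal R(\,\cdot\,;s,0),\qquad v_2^t=\partial_t\mathcal R(\,\cdot\,;0,t).$$
Here we used that $\partial_t\mathcal R=-\partial_y\mathcal R$ on $y=t$. Thus $B=-\mathcal R(0,t;s,0)$ and $A=\partial_s\partial_t\mathcal R(s,0;0,t)$, as required.

### 4.2. The measure

Let $A_0,B_0$ be the vacuum kernels. The differences $a=A-A_0$ and $b=B-B_0$ vanish when $s$ or $t$ is small. Modify them outside $\Pi_*$ so that they have compact support in $(0,\infty)^2$, keeping the relation $a=b$ or $a=-\partial_s\partial_tb$ when it holds.

Let $L$ be the line $\operatorname{Re}p=1$, oriented upwards, and put $\Sigma=L\cup L^{-1}$. On $\Sigma$ we have $0<\operatorname{Re}k^{\pm1}\le1$ and $\operatorname{Re}k\ge\langle k\rangle^{-2}$, so Section 2.1 applies. A hat denotes the Laplace transform. The functions $\hat a(p,w)$ and $\hat b(p,w)$ are holomorphic and rapidly decreasing for $\operatorname{Re}p,\operatorname{Re}w\geq1$. Define an admissible measure by
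$$\iint h\,d\zeta=\frac1{(2\pi \mathrm i)^2}\int_L\int_L\Big[\hat a(p,w)\,h(p,w^{-1})+\hat b(p,w)\,h(w^{-1},p)\Big]\frac{dp\,dw}{w}. \tag{4.4}$$
If $a=b$, it is symmetric. If $a=-\partial_s\partial_tb$, then $\hat a=-pw\hat b$, and $\zeta/k$ is antisymmetric.

Let $f(k)$ be the solution of (2.4) with the same Goursat data as $\mathsf e(k)$. It is polynomially bounded in $k\in\Sigma$. For $\gamma_1,\gamma_2\in C_c^\infty(0,\infty)$,
$$\frac1{2\pi \mathrm i}\int_L\big[\hat\gamma_1(p)f(p)+\hat\gamma_2(p)p^{-1}f(p^{-1})\big]dp\quad\text{has Goursat data }(\gamma_1,\gamma_2). \tag{4.5}$$
This follows from Laplace inversion, since the two cross terms vanish when $L$ is closed to the right. The same statement holds in the vacuum, with $\mathsf e$ in place of $f$.

We now show that $f(k)$ solves (2.1) at every $z\in\Pi_*$. Fix $z$ and $k$. On $\Pi_z$, write the vacuum solution $\mathsf e(k)$ in the form of Section 4.1, with parameters $\alpha,\beta$. We have
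$$\frac{e^{\xi(k)+\xi(l')}}{k+l'}=\frac1{k+l'}+\int_0^z\big(\mathsf e_1(k)\mathsf e_1(l')\,dx+\mathsf e_2(k)\mathsf e_2(l')\,dy\big).$$
The first term is annihilated by the $l'$-integration in (4.4), because $\operatorname{Re}k>0$ allows us to close $L$ to the right. Applying (4.2) and the vacuum case of (4.5) to the second term gives
$$\frac1{2\pi \mathrm i}\int_L\hat a(p,w)\frac{e^{\xi(k)+\xi(1/w)}}{k+1/w}\frac{dw}w=\widehat{a\beta}(p),\qquad \frac1{2\pi \mathrm i}\int_L\hat b(p,w)\frac{e^{\xi(k)+\xi(p)}}{k+p}\,dp=\widehat{b\alpha}(w).$$

By (4.5), the integral in (2.1) is the value at $z$ of the solution of (2.4) with Goursat data $(a\beta,b\alpha)$. On $\Pi_z$, the solution $f(k)$ has data $(\alpha+A_0\beta,\beta+B_0\alpha)$. Their sum therefore has data $(\alpha+A\beta,\beta+B\alpha)$, so it is $f^{\alpha,\beta}$. By (4.1), its value at $z$ is $(\alpha(x),\beta(y))$, which is also the value of $\mathsf e(k)$. This proves (2.1).

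It remains to identify the tau functions. On $x=0$, each term of (2.2) with $m\geq1$ vanishes when the contour of one variable $p$ is closed to the right. On $y=0$ the same holds for a variable $w$. So $\tau_0=1$ on both axes.

Suppose that $\tau_0\ne0$ on $\Pi_{tz_*}$ for some $t\in(0,1]$. There $f(k)$ is the unique solution of (2.1), so it satisfies (2.4) both with the potentials $q_1,q_2$ and with $\tau_{\pm1}/\tau_0$. By (2.1), neither component of $f$ vanishes identically in $k$ at any point. Together with (2.3), this gives
$$\frac{\tau_1}{\tau_0}=q_1,\qquad\frac{\tau_{-1}}{\tau_0}=q_2,\qquad\tau_0=\exp\iint_{\Pi_z}(1-q_1q_2). \tag{4.6}$$
The set of such $t$ is open and contains all small $t$. The last formula shows that it is closed. Hence (4.6) holds throughout $\Pi_*$.

### 4.3. Recovery of the Toda fields

Translate a given closed rectangle $\Pi$ into the interior of a rectangle $\Pi_*$, so that their rising diagonals lie on one line.

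For a smooth solution of (1.1) on $\Pi$, extend $q_1=e^{\varphi_0}$ and $q_2=e^{-\varphi_{-1}}$ as in Section 4.1. For type $B_\infty$ keep $q_2=1$, and for type $C_\infty$ keep $q_2=q_1$. By (4.6), $\tau_{n+1}/\tau_n=e^{\varphi_n}$ for $n=-1,0$. Comparing (2.3) with (1.1) extends this to all $n$, by induction in both directions.

For a smooth nowhere vanishing solution of (3.1), suppose that $P=\frac12(\tau_++\tau_-)$ has no zeros, and put $\mu=(\tau_+-\tau_-)/2P$. The first two equations of (3.1) imply (3.5). Extend $\ln P$ to a function in $C_c^\infty((0,\infty)^2)$, and take
$$q_1=1-2\,\partial_x\partial_y\ln P,\qquad q_2=1.$$
Section 4.2 gives a measure $k\zeta'$ with $\zeta'$ antisymmetric and $\tau_0^B=P^2$.

The pair $(\partial_x\mu,\mu)$ solves (2.4) on $\Pi$. Extend its values along the diagonal of $\Pi_*$ so that they vanish near the origin, and solve (2.4) with these values. The solution extends $(\partial_x\mu,\mu)$, and its Goursat data vanish near $0$. Extend these data to $\gamma_1,\gamma_2\in C_c^\infty(0,\infty)$ and define $\lambda$ by
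$$\int kh(k)\,d\lambda(k)=\frac1{2\pi \mathrm i}\int_L\big[\hat\gamma_1(p)h(p)+\hat\gamma_2(p)p^{-1}h(p^{-1})\big]dp.$$
By (4.5), $\int kf_2^B\,d\lambda=\mu$. So (3.3) reproduces $\tau_\pm$, and (3.1) then determines the remaining tau functions.

**Theorem 4.1.** *Let $\Pi$ be a closed rectangle, and let $\Sigma=L\cup L^{-1}$.*

1. *Every smooth solution of (1.1) on $\Pi$ satisfies $e^{\varphi_n}=\tau_{n+1}/\tau_n$ for all $n$, for some admissible measure $\zeta$ whose tau functions have no zeros on $\Pi$.*
2. *For solutions of type $C_\infty$ the measure can be taken symmetric. For type $B_\infty$ it can be taken with $\zeta/k$ antisymmetric.*
3. *Every smooth nowhere vanishing solution of (3.1) on $\Pi$ for which $\tau_++\tau_-$ has no zeros is given by Theorem 3.1.*

Part 3 includes every real solution of (1.2) of type $D_\infty$. It also includes every complex solution near any given point, because changing the signs of $\tau_-$ and of all $\tau_{2n}$ leaves the $\theta_i$ unchanged.

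## 5. 2DTLs associated with arbitrary affine Kac–Moody algebras

### 5.1. Nonlinear equations and Lax pair

In the notation of Section 2.2, the Toda system for $\varphi(z)\in\mathfrak t$ is
$$\partial_x\partial_y\varphi=-\sum_{i=0}^rc_ie^{-\alpha_i(\varphi)}H_i. \tag{5.1}$$
With $\theta_i=\alpha_i(\varphi)-\ln c_i$ this is (1.2), with the one combination of the $\theta_i$ that solves the free wave equation held constant, as in [21]. It is the compatibility condition of
$$\partial_x\Psi=(k\Lambda_++\partial_x\varphi)\Psi,\qquad\partial_y\Psi=k^{-1}e^{\varphi}\Lambda_-e^{-\varphi}\Psi. \tag{5.2}$$

Put $\Xi(k)=kx\Lambda_++k^{-1}y\Lambda_-$. An *admissible density* is a smooth map $R:\mathbb C^*\to\mathfrak g$ such that
$$R(\omega k)=\omega\,\sigma R(k),\qquad R_z(k):=e^{\Xi(k)}R(k)e^{-\Xi(k)}=O(\langle k\rangle^{-n})\ \text{ for all }n, \tag{5.3}$$
locally uniformly in $z\in\mathbb R^2$. These conditions are linear in $R$. The integral equation is
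$$\Psi(k)-\frac1\pi\iint_{\mathbb C}\Psi(l)R(l)\,\frac{e^{-\Xi(l)}e^{\Xi(k)}}{k-l}\,d^2l=e^{\Xi(k)}. \tag{5.4}$$
It has the shape of (2.1), with matrix plane waves and a measure concentrated on $l'=-l$.

We seek $\chi=\Psi e^{-\Xi}$ in $C(\mathbb P^1,\operatorname{End}V)$. Then (5.4) is equivalent to
$$\bar\partial\chi=\chi R_z\ \text{ on }\mathbb C^*,\qquad\chi(\infty)=1, \tag{5.5}$$
where $\bar\partial=\partial/\partial\bar k$. Solutions are smooth on $\mathbb C^*$ by elliptic regularity.

Cauchy transforms of functions bounded by $\langle l\rangle^{-3}$ are equicontinuous on $\mathbb P^1$, so the integral operator acting on $\chi$ is compact. It depends smoothly on $z$, because $\partial_xR_z=k[\Lambda_+,R_z]$ and $\partial_yR_z=k^{-1}[\Lambda_-,R_z]$. Call $z$ *regular* if the homogeneous equation has only the zero solution. Regular points form an open set, on which $\chi$ exists, is unique and is smooth in $z$.

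We will also use the following criterion: *if (5.5) has a solution, then $z$ is regular.* Indeed, $\operatorname{tr}R=0$, so $\det\chi$ is holomorphic and equals $1$. If $v$ solves the homogeneous problem, then $v\chi^{-1}$ is holomorphic on $\mathbb P^1$ and vanishes at infinity, so $v=0$.

By Chevalley's theorem, the semisimple group $G$ is the stabiliser of a vector $w$ in a rational representation of $GL(V)$. As $R_z$ annihilates $w$, the function $\chi w$ is holomorphic on $\mathbb P^1$ and hence equals $w$. Thus $\chi$ takes values in $G$.

Uniqueness shows that $\chi$ is equivariant. So $\chi(0)$ lies in the centraliser of $S$ in $G$, whose identity component is $\exp\mathfrak t$. The equation with density $tR$ is uniquely solvable for $t$ outside a discrete subset of $\mathbb C$. Joining $t=0$ to $t=1$ by a path avoiding this subset gives
$$\chi(0)=e^{\varphi},\qquad\varphi\in\mathfrak t. \tag{5.6}$$

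Finally, $\bar\partial\Psi=\Psi R$ with $R$ independent of $z$. Hence
$$(\partial_x\Psi)\Psi^{-1}=(\partial_x\chi)\chi^{-1}+k\chi\Lambda_+\chi^{-1},\qquad(\partial_y\Psi)\Psi^{-1}=(\partial_y\chi)\chi^{-1}+k^{-1}\chi\Lambda_-\chi^{-1}$$
are holomorphic on $\mathbb C^*$. The first tends to $\partial_x\varphi$ at $0$ and is $k\Lambda_++o(k)$ at infinity. The second tends to $0$ at infinity and is $k^{-1}e^\varphi\Lambda_-e^{-\varphi}+o(k^{-1})$ at $0$. Liouville's theorem gives (5.2).

**Theorem 5.1.** *For every affine Cartan matrix and every admissible density, (5.6) locally defines a smooth solution of (5.1) on the set of regular points, and $\Psi$ solves its Lax pair (5.2).*

### 5.2. Wave functions near the singular points

For the converse we need a solution of (5.2) that stays close to the plane wave as $k\to\infty$ in every direction. In general it cannot be holomorphic in $k$, but its failure to be holomorphic can be made very small. Call a function of $(x,k)$ *flat* if it is $O(|k|^{-n})$ as $k\to\infty$ for every $n$, locally uniformly in $x$.

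**Lemma 5.2.** *Let $h:\mathbb R\to\mathfrak t$ be smooth. There is a smooth equivariant function $c(k)\in G$, defined for large $|k|$, such that the solution of*
$$\partial_xm=k[\Lambda_+,m]+hm,\qquad m(0,k)=c(k),$$
*tends to $1$ locally uniformly in $x$ as $k\to\infty$, and $\bar\partial m$ is flat.*

*Proof.* The operator $\mathcal D=\partial_x-k\operatorname{ad}\Lambda_+$ is a derivation. With $\mathcal B(t)=t/(e^t-1)$, the equation $\mathcal De^Z=he^Z$ for small $Z$ is therefore equivalent to
$$\mathcal DZ=\mathcal B(\operatorname{ad}Z)\,h. \tag{5.7}$$
Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

*Step 1: a formal solution.* The decomposition $\mathfrak g=\ker\operatorname{ad}\Lambda_+\oplus\operatorname{im}\operatorname{ad}\Lambda_+$ respects the grading. The kernel meets $\mathfrak t$ trivially because the $\alpha_i$ span $\mathfrak t^*$. So $\mathfrak t$ lies in the image.

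Substitute $\sum_{j\ge1}Z_j(x)k^{-j}$, with $Z_j\in\mathfrak g_{-j}$, into (5.7). The constant term $-[\Lambda_+,Z_1]=h$ determines the image component of $Z_1$. The coefficient of $k^{-j}$ is
$$\partial_xZ_j-[\Lambda_+,Z_{j+1}]=-\tfrac12[Z_j,h]+(\text{a polynomial in }h,Z_1,\dots,Z_{j-1}).$$
Its kernel component is a linear differential equation for the kernel component of $Z_j$, which we solve on $\mathbb R$ with value zero at $x=0$. Its image component then determines the image component of $Z_{j+1}$. This defines all the $Z_j$.

*Step 2: a solution with flat error.* As in Borel's lemma, put
$$Z=\sum_{j\geq1}\vartheta(|k|/\rho_j-1)\,Z_j(x)k^{-j}.$$
Choose $\rho_j\to\infty$ so fast that, for $|x|\le j$, the $j$th term and its derivatives of order at most two are bounded by $2^{-j}|k|^{1-j}$. Then $Z$ is smooth and equivariant, $Z\to0$, and $\bar\partial Z$ is flat. By Step 1, the equivariant $\mathfrak g$-valued function
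$$\varepsilon=e^{-Z}(he^Z-\mathcal De^Z)$$
is flat, and so is $\bar\partial\varepsilon$. The product $e^Ze^Y$ solves $\mathcal Dm=hm$ whenever $\mathcal DY=\mathcal B(\operatorname{ad}Y)\varepsilon$.

*Step 3: removal of the error.* Choose a smooth function $\ell=\ell(|k|)\le\ln|k|$ with bounded derivative. Let it tend to infinity so slowly that $\varepsilon$ and $\bar\partial\varepsilon$ are $O(|k|^{-n})$ uniformly on $|x|\le\ell+1$, for every $n$. Put
$$\varepsilon'=\vartheta(\ell+1-x)\,\vartheta(\ell+1+x)\,\varepsilon.$$
Define a right inverse $\mathcal G_k$ of $\mathcal D$ on compactly supported functions. On the eigenspace of $\operatorname{ad}\Lambda_+$ with eigenvalue $\varrho$, it is
$$(\mathcal G_kv)(x)=\big(1-\vartheta(\operatorname{Re}k\varrho)\big)\int_{-\infty}^xe^{k\varrho(x-s)}v(s)\,ds-\vartheta(\operatorname{Re}k\varrho)\int_x^{\infty}e^{k\varrho(x-s)}v(s)\,ds.$$
The first integral is used only if $\operatorname{Re}k\varrho\le1$, and the second only if $\operatorname{Re}k\varrho\ge0$. On $C(J,\mathfrak g)$ with $J=[-\ell-2,\ell+2]$, the norms of $\mathcal G_k$ and $\bar\partial\mathcal G_k$ are therefore $O(\ell e^{2\ell})=O(|k|^3)$. Since $\sigma$ maps the eigenspace for $\varrho$ to that for $\varrho/\omega$, we also have $\mathcal G_{\omega k}\sigma=\sigma\mathcal G_k$.

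For large $|k|$, the map $Y\mapsto\mathcal G_k(\mathcal B(\operatorname{ad}Y)\varepsilon')$ is a contraction of a small fixed ball. Its fixed point $Y$ is flat, and is equivariant by uniqueness. Near a given $k$ the interval $J$ can be held fixed, so the implicit function theorem shows that $Y$ is smooth in $k$. Differentiating the fixed point equation shows that $\bar\partial Y$ is flat.

Put $c=(e^Ze^Y)|_{x=0}$. Then $m=e^Ze^Y$ for $|x|\le\ell(|k|)$. These intervals exhaust $\mathbb R$, which proves the lemma. ∎

### 5.3. The universal solution space

Let $\varphi$ be any smooth solution of (5.1) on $\mathbb R^2$. Let $\Phi(z,k)\in G$ be the solution of (5.2) with $\Phi(0,k)=1$. It is holomorphic on $\mathbb C^*$ and equivariant.

Apply Lemma 5.2 with $h=\partial_x\varphi(x,0)$, and call the result $c_\infty,m_\infty$. The function $\Psi'=e^{-\varphi}\Psi$ satisfies
$$\partial_y\Psi'=(k^{-1}\Lambda_--\partial_y\varphi)\Psi',\qquad\partial_x\Psi'=ke^{-\varphi}\Lambda_+e^{\varphi}\Psi'. \tag{5.8}$$
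Apply the lemma again, with $y,k^{-1},\Lambda_-$ in place of $x,k,\Lambda_+$, the reversed grading, and $h=-\partial_y\varphi(0,y)$. This gives $c_0,m_0$ for small $|k|$.

Take radial cut-off functions $\vartheta_\infty$ and $\vartheta_0$, equal to $1$ near $\infty$ and near $0$ respectively, with small disjoint supports. Define
$$c=e^{\vartheta_\infty\ln c_\infty}\,e^{\vartheta_0\varphi(0)}\,e^{\vartheta_0\ln c_0},\qquad R=c^{-1}\bar\partial c,\qquad\chi=\Phi\,c\,e^{-\Xi}.$$
Then $c:\mathbb C^*\to G$ is smooth and equivariant. Hence $R$ is $\mathfrak g$-valued and has the symmetry in (5.3). Since $\Phi$ is holomorphic, $\bar\partial\chi=\chi R_z$.

For large $|k|$ we have $\chi=m_\infty$ on $y=0$, and
$$\partial_y\chi=k^{-1}\big(e^\varphi\Lambda_-e^{-\varphi}\chi-\chi\Lambda_-\big).$$
So $\chi\to1$ as $k\to\infty$, locally uniformly in $z$. Moreover,
$$R_z=e^{y\Lambda_-/k}\big(m_\infty^{-1}\bar\partial m_\infty\big)e^{-y\Lambda_-/k}$$
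decays faster than every power of $|k|^{-1}$, locally uniformly in $z$.

For small $|k|$ we have $e^{-\varphi}\chi=m_0$ on $x=0$. The same argument with (5.8) shows that $\chi\to e^\varphi$ as $k\to0$, and that $R_z$ decays faster than every power of $|k|$.

Thus $R$ is admissible, and $\chi$ solves (5.5) at every $z$ with $\chi(0)=e^\varphi$. By the criterion of Section 5.1, every point is regular.

To describe the freedom in $R$, call two densities *gauge equivalent* if
$$\tilde R=\gamma^{-1}R\gamma+\gamma^{-1}\bar\partial\gamma,$$
where $\gamma:\mathbb C^*\to G$ is smooth and equivariant, and $e^\Xi\gamma e^{-\Xi}\to1$ as $k\to0$ and $k\to\infty$ for every $z$. In that case $\Psi\gamma$ solves the problem for $\tilde R$ and gives the same $e^\varphi$.

Conversely, suppose that two everywhere regular densities give the same $e^\varphi$. Their wave functions solve the same Lax pair, so $\gamma=\Psi^{-1}\tilde\Psi$ is independent of $z$. It has the required limits because $e^\Xi\gamma e^{-\Xi}=\chi^{-1}\tilde\chi$. We have reached the main result.

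**Theorem 5.3.** *For every affine Cartan matrix, every smooth solution of (5.1) on $\mathbb R^2$ is given by (5.4) and (5.6), for an admissible density that is regular at every point. The map $R\mapsto\chi(0)$ is a bijection from the gauge classes of such densities onto the set of all $e^\varphi$ with $\varphi$ a smooth solution on $\mathbb R^2$.*

A compactly supported density gives a real-analytic solution. Supports reaching $0$ or $\infty$ are therefore needed to obtain the non-analytic ones.

## 6. General formulae of Cauchy matrix type solutions

### 6.1. $D_\infty$-type

For finitely supported measures, Section 3.1 gives
$$\tau_\pm=\det(I+AW)^{1/2}\,\big(1\pm{}^t\boldsymbol\lambda(I+WA)^{-1}\boldsymbol e\big).$$
The square root is, up to sign, the Pfaffian of $\mathbb S$.

### 6.2. Arbitrary affine type

Let $\mathcal P\subset\mathbb C^*$ be a finite set invariant under multiplication by $\omega$. For each $p\in\mathcal P$, let $X_p(k)$ be a $\mathfrak g$-valued polynomial in $(k-p)^{-1}$ with no constant term and with nilpotent values. Assume that $X_{\omega p}(\omega k)=\sigma X_p(k)$.

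Take cut-offs $\kappa_p=\kappa(|k-p|)$, equal to $1$ near $p$ and supported in disjoint discs in $\mathbb C^*$. Then
$$R=-\sum_pX_p\,\bar\partial\kappa_p$$
is admissible. We solve (5.4) using the realisation calculus for rational matrix functions [3]. Write
$$g_p=e^{X_p}=1+\sum_{i=1}^{s}g_{p,i}(k-p)^{-i}=1+C_p(k-K_p)^{-1}B_p.$$
Here $C_p=(g_{p,1},\dots,g_{p,s})$, $B_p={}^t(1,0,\dots,0)$, and $K_p$ is the lower block Jordan matrix with eigenvalue $p$. With $K_p'=K_p-B_pC_p$,
$$g_p^{-1}=1-C_p(k-K'_p)^{-1}B_p,\qquad(k-K_p)^{-1}B_p\,g_p^{-1}=(k-K_p')^{-1}B_p. \tag{6.1}$$
Since $\det g_p=1$, the only eigenvalue of $K_p'$ is $p$.

Define $\boldsymbol K=\operatorname{diag}(K_p)$, a block column $\boldsymbol s$, a block row $\boldsymbol r$ and a block Cauchy matrix $\boldsymbol M$ by
$$\boldsymbol s_p=\operatorname*{Res}_{l=p}\,(l-K_p)^{-1}B_pe^{-\Xi(l)},\qquad \boldsymbol r_q=\operatorname*{Res}_{k=q}\,e^{\Xi(k)}C_q(k-K_q')^{-1},$$
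$$\boldsymbol M_{pq}=\operatorname*{Res}_{k=q}\operatorname*{Res}_{l=p}\,(l-K_p)^{-1}B_p\,\frac{e^{-\Xi(l)}e^{\Xi(k)}-\delta_{pq}}{l-k}\,C_q(k-K_q')^{-1}.$$

For a block row $\boldsymbol u$, put
$$\hat\chi=1+\boldsymbol u(k-\boldsymbol K)^{-1}\boldsymbol s,\qquad\Psi=\hat\chi\,e^\Xi\prod_pe^{-\kappa_pX_p}.$$
Away from $\mathcal P$ we have $\bar\partial\Psi=\Psi R$. Near $q\in\mathcal P$,
$$\hat\chi e^\Xi=\boldsymbol u_q(k-K_q)^{-1}B_q+T_q(k),$$
where
$$T_q(k)=e^{\Xi(k)}-\sum_p\boldsymbol u_p\operatorname*{Res}_{l=p}\,(l-K_p)^{-1}B_p\frac{e^{-\Xi(l)}e^{\Xi(k)}-\delta_{pq}}{l-k}$$
is holomorphic. By (6.1), near $q$,
$$\Psi=T_q+(\boldsymbol u_q-T_qC_q)(k-K_q')^{-1}B_q.$$
The principal part of $T_qC_q(k-K_q')^{-1}$ at $q$ equals its residue multiplied on the right by $(k-K_q')^{-1}$. That residue is $\boldsymbol r_q-(\boldsymbol u\boldsymbol M)_q$. So $\Psi$ has no singularities on $\mathcal P$ if $\boldsymbol u(I+\boldsymbol M)=\boldsymbol r$, and it then solves (5.4).

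**Theorem 6.1.** *In every affine type, each point with $\det(I+\boldsymbol M)\neq0$ is regular, and*
$$e^\varphi=1-\boldsymbol r\,(I+\boldsymbol M)^{-1}\boldsymbol K^{-1}\boldsymbol s$$
*gives a solution of (5.1).*

If all $X_p$ are replaced by $tX_p$, the determinant at a fixed $z$ is a polynomial in $t$ equal to $1$ at $t=0$. The formula therefore applies for generic amplitudes.

### 6.3. Examples

**Example 6.2.** For $D_r^{(1)}$, take $\zeta'=0$, $\lambda=\lambda_0\delta_p$ and $\nu=p^{r-1}\lambda$. With $w=\lambda_0e^{\xi(p)}$,
$$\tau_\pm=1\pm w,\qquad\tau_n=1-(-1)^nw^2,\qquad\tilde\tau_\pm=1\pm\mathrm i^{r-2}w.$$
This is a one-soliton solution of the kind found by Hirota's method [1]. The rank-one term in (3.2) is what makes $\tau_+$ and $\tau_-$ different.

**Example 6.3.** For $E_8^{(1)}$, take the adjoint representation and any root vector $E$, so that $E^3=0$. Put $X_p=E/(k-p)$ at one point $p$, and extend it to the $30$ points of the orbit by equivariance. Theorem 6.1 applies with $s=2$ and $C_p=(E,\frac12E^2)$. Adding orbits, or higher powers of $(k-p)^{-1}$, gives solutions with several poles or multiple poles.

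## 7. Concluding remarks

A DL scheme is now available for $D_\infty$ and for every affine type, which covers the cases listed as open in [21]. The suggestion that the DL yields a universal solution space holds on the whole plane for all affine types. It holds on closed rectangles for $A_\infty$, $B_\infty$, $C_\infty$ and for real solutions of type $D_\infty$.

Three points are not settled here. For the infinite types, the measure in Theorem 4.1 depends on the rectangle, and we have not constructed one measure for the whole plane. Complex $D_\infty$ solutions for which both $\tau_++\tau_-$ and $\tau_+-\tau_-$ have zeros are covered only locally. Finally, completeness in the affine types is proved for the matrix equation (5.4); we have not shown that the scalar measures of Theorem 3.2 already give all solutions of their types.
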